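\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Determinant-preserving mappings without linearity]{Determinant-preserving mappings without linearity on tracial $C^*$-algebras and II$_1$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

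\begin{abstract}
We describe all mappings with dense range between unital $C^*$-algebras with faithful tracial states which preserve the Fuglede--Kadison determinant of differences. Every such mapping is a real-linear Jordan isomorphism followed by a multiplication and a translation. Neither linearity nor continuity is assumed. This extends the solution of the Harris--Kadison conjecture by Huang, Kudaybergenov and Sukochev, which concerns unital linear bijections of II$_1$-factors. We also show that the determinant cannot be replaced by its zero set: under the continuum hypothesis, any two II$_1$-factors with separable preduals admit a non-affine bijection which preserves, in both directions, the pairs whose difference has determinant zero.
\end{abstract}

\subjclass[2020]{47B49, 46L10, 47C15, 03E50}
\keywords{Fuglede--Kadison determinant; nonlinear preserver; Jordan isomorphism; II$_1$-factor; continuum hypothesis}

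\maketitle

\section{Introduction}

\subsection{Frobenius' theorem without linearity}
In 1897, Frobenius \cite{Fro} found all linear transformations of the matrix algebra $\mathbb M_n$ which leave the determinant unchanged: they are $x\mapsto axb$ and $x\mapsto ax^tb$ with $\det(ab)=1$. The analogue of $|\det|^{1/n}$ on a II$_1$-factor is the Fuglede--Kadison determinant \cite{FK52}
\[
\Delta(x)=\lim_{\varepsilon\downarrow0}\exp\tau\big(\log(|x|+\varepsilon\one)\big).
\]
The same formula makes sense in every \emph{tracial $C^*$-algebra}, by which we mean a unital $C^*$-algebra with a fixed faithful tracial state $\tau$.

Harris and Kadison \cite[Conjecture 3.2]{HK96} conjectured that Frobenius' theorem remains valid for II$_1$-factors. Using Brown measures and rank metric isometries, Huang, Kudaybergenov and Sukochev \cite[Theorem 1.1]{HKS} confirmed this:
\begin{quote}
\it the unital linear bijections between II$_1$-factors which preserve $\Delta$ are precisely the isomorphisms and the anti-isomorphisms.
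\end{quote}
Bezushchak \cite{Bez} later obtained a corresponding result for linear surjections of locally matrix algebras.

For matrices, linearity is known to be superfluous. Dolinar and \v Semrl \cite{DS02} and Tan and Wang \cite{TW03} derived it from the identities $\det(\Phi(x)+\lambda\Phi(y))=\det(x+\lambda y)$, and Costara \cite{Cos} showed that one value of $\lambda$ is enough for surjective mappings. These results rely on the determinant being a polynomial on a finite-dimensional space. The closest nonlinear result for $\Delta$ is due to Ga\'al and Nayak \cite{GN18}. They described the unital bijections of the cone of positive invertible elements of a finite von Neumann algebra which preserve $\Delta(x+y)$, using the Minkowski determinant inequality. Outside the positive cone that inequality fails, and $\Delta$ is not even continuous.

Our main result removes linearity, unitality and injectivity from the theorem of \cite{HKS}. It also weakens surjectivity to density of the range and replaces II$_1$-factors by arbitrary tracial $C^*$-algebras. A \emph{real Jordan isomorphism} is a real-linear bijection $J$ with $J(x^2)=J(x)^2$ for all $x$.

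\begin{theorem}\label{main}
Let $\cA$ and $\cB$ be tracial $C^*$-algebras and let $\Phi:\cA\to\cB$ be an arbitrary mapping with norm dense range. Then
\begin{equation}\label{iso}
\Delta(\Phi(x)-\Phi(y))=\Delta(x-y),\quad x,y\in\cA,
\end{equation}
if and only if
\begin{equation}\label{form}
\Phi(x)=aJ(x)+c,\quad x\in\cA,
\end{equation}
where $c\in\cB$, $a\in\cB$ is invertible with $\Delta(a)=1$, and $J$ is a real Jordan isomorphism of $\cA$ onto $\cB$ with $\re\tau(J(x))=\re\tau(x)$ for all $x\in\cA$. In this case $\Phi$ is a real-affine homeomorphism of $\cA$ onto $\cB$.
\end{theorem}

\begin{corollary}\label{factors}
A mapping $\Phi:\cM\to\cN$ with norm dense range between finite factors satisfies \eqref{iso} if and only if
\[
\Phi(x)=aJ(x)b+c,\quad x\in\cM,
\]
where $a,b,c\in\cN$, the elements $a,b$ are invertible, $\Delta(ab)=1$, and $J$ is a linear or conjugate-linear $*$-isomorphism or $*$-anti-isomorphism of $\cM$ onto $\cN$.
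\end{corollary}

For a linear mapping, \eqref{iso} just says that $\Delta$ is preserved, so the theorem of \cite{HKS} is a special case. We in fact prove a stronger statement about pairs of partially defined mappings (Theorem \ref{pair}). It covers $\Delta(\Phi(x)+\lambda\Phi(y))=\Delta(x+\lambda y)$ for any single $\lambda\ne0$ (Corollary \ref{lambda}). Density of the range cannot be weakened to the requirement that the range generates $\cB$, even for unital linear mappings of II$_1$-factors (Example \ref{nonsurj}).

The proof of Theorem \ref{main} has three steps:
(1) Baire's theorem and the upper semicontinuity of $\Delta$ show that $\Phi$ is bounded on some ball;
(2) the expansion of $\log\Delta$ at infinity shows that $\Phi$ is harmonic on complex lines through the centre of this ball, and then that it is real-affine everywhere;
(3) the second term of the expansion gives the Jordan structure.
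The idea of polarizing trace identities in the last step goes back to Aupetit \cite{Au98}; see also Mathieu and Schulz \cite{MS}. The main new point is the automatic linearity in the first two steps.

\subsection{The zero set of the determinant}
Dieudonn\'e \cite{Die} observed that, for linear bijections of $\mathbb M_n$, only the set of singular matrices matters in Frobenius' theorem. In infinite dimensions, the linear problem for the set of invertible elements is now solved for $C^*$-algebras \cite{Au98,MS,CS,GK}. The set $\{\Delta>0\}$ is in general much larger than the set of invertible elements, but a short reduction to \cite{MS} gives the following.

\begin{prop}\label{linear}
Let $\Phi$ be a linear surjection of a unital complex Banach algebra $\cA$ onto a tracial $C^*$-algebra $\cB$. Suppose that $\Delta(\Phi(x))>0$ for every invertible $x\in\cA$. Then $\Phi(\one)$ is invertible and $\Phi(\one)^{-1}\Phi$ is a Jordan homomorphism. If $\cA$ and $\cB$ are II$_1$-factors, it is an isomorphism or an anti-isomorphism.
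\end{prop}

Thus one may give up either linearity or the exact values of $\Delta$. For $\mathbb M_n$, $n\ge2$, one may give up both. By a theorem of Havlicek and \v Semrl \cite{HaSe}, based on Hua's geometry of matrices, a bijection which preserves singularity of differences in both directions is a translate of a semilinear mapping of Frobenius' form. One would expect the same for II$_1$-factors. Our second theorem shows that this cannot be proved from the usual axioms of set theory.

\begin{theorem}\label{CH}
Assume the continuum hypothesis, and let $\cM$ and $\cN$ be any two II$_1$-factors with separable preduals. Then there is a non-additive bijection $\Phi:\cM\to\cN$ with $\Phi(0)=0$ such that
\[
\Delta(x-y)=0\iff\Delta(\Phi(x)-\Phi(y))=0,\quad x,y\in\cM.
\]
\end{theorem}

The continuum hypothesis enters only through a standard back-and-forth argument. The operator-algebraic part of the proof is an interpolation result (Lemma \ref{extension}), which needs no additional axiom.

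\section{Preliminaries}

\subsection{The Fuglede--Kadison determinant}
Let $\cA$ be a tracial $C^*$-algebra and let $\GL(\cA)$ be its group of invertible elements. We denote by $\cA''$ the von Neumann algebra generated by $\cA$ in the GNS representation of $\tau$. The trace extends to a faithful normal tracial state on $\cA''$. Scalars are identified with multiples of $\one$, and $l(x)$ denotes the left support of $x$. Put
\[
\|x\|_1=\tau(|x|),\qquad\|x\|_2=\tau(x^*x)^{1/2},\qquad\ip{t}{x}=\re\tau(tx).
\]
The form $\ip{\cdot}{\cdot}$ is symmetric, real-bilinear and nondegenerate. By Kaplansky's density theorem,
\begin{equation}\label{dual}
\|x\|=\sup_{t\in\cA,\ \|t\|_1\le1}\ip{t}{x},\qquad\|x\|_1=\sup_{t\in\cA,\ \|t\|\le1}\ip{t}{x}.
\end{equation}
Norm closed balls of $\cA''$ are complete for $\|\cdot\|_1$ and $\|\cdot\|_2$.

Set $m(x)=\min\sigma(|x|)$, so that $|m(x)-m(y)|\le\|x-y\|$. Since $\cA''$ is finite, $x=u|x|$ with a unitary $u\in\cA''$. Hence $x$ is invertible if and only if $m(x)>0$, and then $m(x)=\|x^{-1}\|^{-1}$. It also follows that $\GL(\cA'')$ is connected and norm dense in $\cA''$.

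Write $L=\log\Delta$. We use the following standard properties (see \cite{FK52,Br} and \cite[Section 2]{HS07}).
\begin{itemize}
\item[(D1)] $\Delta(xy)=\Delta(x)\Delta(y)$, $\Delta(x^*)=\Delta(x)$ and $m(x)\le\Delta(x)\le\|x\|$. If $0\le x\le y$, then $\Delta(x)\le\Delta(y)$. If $xq=0$ for a non-zero projection $q\in\cA''$, then $\Delta(x)=0$.
\item[(D2)] On bounded sets, $\Delta$ is upper semicontinuous for $\|\cdot\|_2$; in particular, it is norm upper semicontinuous. It is uniformly $\|\cdot\|_2$-continuous on each set $\{x:m(x)\ge c,\ \|x\|\le C\}$ with $c>0$.
\item[(D3)] If $\|x\|<1$, then $L(\one-x)=-\sum_{k\ge1}\frac1k\re\tau(x^k)$.
\end{itemize}
Property (D2) holds because $\Delta(x)=\inf_{\varepsilon>0}\exp\frac12\tau(\log(x^*x+\varepsilon))$ and because, by polynomial approximation, $x\mapsto\tau(g(x^*x))$ is uniformly $\|\cdot\|_2$-continuous on bounded sets for every continuous $g$. From (D3) we get
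\begin{equation}\label{first}
|L(\one-x)+\re\tau(x)|\le\|x\|^2\quad\text{if }\|x\|\le\tfrac12 .
\end{equation}

\subsection{Invertibility and the determinant}
A single positive value of $\Delta$ does not give invertibility, but positivity on an open set does.

\begin{lemma}\label{ball}
Let $x\in\cA$ and $r>0$. If $\Delta(x')>0$ for all $x'\in\cA$ with $\|x'-x\|<r$, then $m(x)\ge r$.
\end{lemma}

\begin{proof}
Suppose that $m(x)<\varepsilon<r$. Let $g(\xi)=\max\{0,1-\varepsilon/\xi\}$ for $\xi>0$ and $g(0)=0$. The element $x'=xg(|x|)\in\cA$ satisfies $\|x'-x\|\le\varepsilon$. It annihilates the non-zero spectral projection $e_{[0,\varepsilon]}(|x|)$, so $\Delta(x')=0$, a contradiction.
\end{proof}

\begin{lemma}\label{bound}
Let $y\in\cA$ and $k>0$. If $\Delta(y-z)>0$ for all $z\in\cA$ with $m(z)>k$, then $\|y\|\le2k$.
\end{lemma}

\begin{proof}
The set $\{z:m(z)>k\}$ is open. By Lemma \ref{ball}, $y-z$ is invertible for all $z$ in it. Taking $z=\zeta t^{-1}$ with $t\in\GL(\cA)$ and $|\zeta|>k\|t\|$, we see that the spectral radius satisfies $\rho(ty)\le k\|t\|$. The function $\lambda\mapsto\rho((y^*+\lambda)y)$ is subharmonic by Vesentini's theorem \cite[Theorem 3.4.7]{Au91}. For $R>\|y\|$, the maximum principle therefore gives
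\[
\|y\|^2=\rho(y^*y)\le\max_{|\lambda|=R}\rho((y^*+\lambda)y)\le k(\|y\|+R).
\]
It remains to let $R\downarrow\|y\|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that the mappings \eqref{form} satisfy \eqref{iso}.

\begin{prop}\label{suff}
Let $J:\cA\to\cB$ be a real Jordan isomorphism of tracial $C^*$-algebras with $\re\tau\circ J=\re\tau$. Then $J$ and $J^{-1}$ are bounded, and $\Delta(J(x))=\Delta(x)$ for all $x\in\cA$.
\end{prop}

\begin{proof}
Since $J(xy+yx)=J(x)J(y)+J(y)J(x)$, we have
\begin{equation}\label{orth}
\ip{J(x)}{J(y)}=\ip{x}{y}.
\end{equation}
In particular, $\ip{J(\one)}{J(y)}=\ip{\one}{J(y)}$ for all $y$, so $J(\one)=\one$. By \eqref{orth} and the closed graph theorem, $J$ and $J^{-1}$ are bounded. By \eqref{orth} and \eqref{dual}, they are also bounded for $\|\cdot\|_1$. Multiplication is $\|\cdot\|_1$-continuous on bounded sets. Hence, by Kaplansky's density theorem, $J$ extends to a bounded real Jordan isomorphism $\cA''\to\cB''$ satisfying \eqref{orth}.

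Every Jordan homomorphism satisfies $J(xyx)=J(x)J(y)J(x)$. For invertible $x$, the choice $y=x^{-2}$ shows that $J(x)$ is invertible, and the choice $y=x^{-1}$ then gives $J(x)^{-1}=J(x^{-1})$. By (D1) and \eqref{first}, the derivative of $L\circ J-L$ at $x\in\GL(\cA'')$ is
\[
w\mapsto\ip{J(x)^{-1}}{J(w)}-\ip{x^{-1}}{w}=0.
\]
As $\GL(\cA'')$ is connected, $\Delta\circ J=\Delta$ on it.

Now let $x=u|x|$ be arbitrary, with $u$ unitary, and put $x_\varepsilon=u(|x|+\varepsilon)$. By (D2),
\[
\Delta(J(x))\ge\limsup_{\varepsilon\downarrow0}\Delta(J(x_\varepsilon))=\lim_{\varepsilon\downarrow0}\Delta(x_\varepsilon)=\Delta(x).
\]
The same argument for $J^{-1}$ gives the opposite inequality.
\end{proof}

The converse is a special case of the next result. For matrices, pairs of mappings were considered by Costara \cite{Cos}.

\begin{theorem}\label{pair}
Let $\cA,\cB$ be tracial $C^*$-algebras and let $X,Y\subseteq\cA$ with $\GL(\cA)\subseteq X$. Let $\Phi:X\to\cB$ and $\Psi:Y\to\cB$ be mappings such that the norm closure of $\Psi(Y)$ contains $\GL(\cB)$ and
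\begin{equation}\label{two}
\Delta(\Phi(x)-\Psi(s))=\Delta(x-s),\quad x\in X,\ s\in Y.
\end{equation}
Then $\Phi$ and $\Psi$ are restrictions of one mapping of the form \eqref{form}.
\end{theorem}

In Lemmas \ref{baire}--\ref{jordan} we assume the hypotheses of Theorem \ref{pair}.

\begin{lemma}\label{baire}
There are $k>0$ and an open ball $U=\{x:\|x-x_0\|<r\}\subseteq X$ such that $\|\Phi(x)\|\le2k$ for all $x\in U$, and $m(s-x_0)\ge r$ for all $s\in Y$ with $m(\Psi(s))>k$.
\end{lemma}

\begin{proof}
For $k\in\mathbb N$, let
\[
E_k=\{x\in\GL(\cA):\ \Delta(x-s)\ge1\text{ for all }s\in Y\text{ with }m(\Psi(s))>k\}.
\]
By (D2), $E_k$ is closed in $\GL(\cA)$. Since
\[
\Delta(x-s)=\Delta(\Phi(x)-\Psi(s))\ge m(\Psi(s))-\|\Phi(x)\|,
\]
an invertible $x$ belongs to $E_k$ once $k\ge\|\Phi(x)\|+1$. By Baire's theorem, some $E_k$ contains an open ball $U$. The assertion about $m(s-x_0)$ follows from Lemma \ref{ball}.

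Let $x\in U$. The set $\{z\in\cB:\Delta(\Phi(x)-z)\ge1\}$ is closed by (D2). It contains $\Psi(Y)\cap\{z:m(z)>k\}$, which is dense in $\{z:m(z)>k\}$. Hence $\|\Phi(x)\|\le2k$ by Lemma \ref{bound}.
\end{proof}

Translations affect neither \eqref{two} nor the conclusion of Theorem \ref{pair}. We therefore replace $\Phi$ and $\Psi$ by $\Phi(\cdot+x_0)-\Phi(x_0)$ and $\Psi(\cdot+x_0)-\Phi(x_0)$, and translate $X,Y$ accordingly. Put $R=4k$ and
\begin{gather*}
Y_0=\{s\in Y:m(\Psi(s))>R\},\qquad G=\{\Psi(s)^{-1}:s\in Y_0\},\\
\Omega=\{t\in\GL(\cB):\|t\|<1/R\}.
\end{gather*}
From now on, the following hold.
\begin{itemize}
\item[(N1)] $X$ contains $\{x:\|x\|<r\}$ and $\{x:m(x)>\|x_0\|\}$. Moreover, $\Phi(0)=0$ and $\|\Phi(x)\|\le R$ for $\|x\|<r$.
\item[(N2)] Each $s\in Y_0$ is invertible and $\|s^{-1}\|\le1/r$.
\item[(N3)] $G$ is a dense subset of the open set $\Omega$.
\end{itemize}
Taking $x=0$ in \eqref{two} gives $\Delta(\Psi(s))=\Delta(s)$. Dividing \eqref{two} by this equality, we obtain
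\begin{equation}\label{key}
L\big(\one-\Psi(s)^{-1}\Phi(x)\big)=L(\one-s^{-1}x),\quad x\in X,\ s\in Y_0.
\end{equation}

\begin{lemma}\label{lip}
If $\|x\|\le r/2$, then $\|\Phi(x)\|\le C\|x\|$, where $C=4R/r$.
\end{lemma}

\begin{proof}
Let $t\in\GL(\cB)$. By (N3), there are $s_n\in Y_0$ such that
\begin{equation}\label{tn}
t_n:=n\Psi(s_n)^{-1}\longrightarrow t.
\end{equation}
Fix $w\in\cA$ with $\|w\|=1$. By \eqref{key}, \eqref{first} and (N1),
\[
-nL(\one-\lambda s_n^{-1}w)=-nL\big(\one-n^{-1}t_n\Phi(\lambda w)\big)\longrightarrow\ip{t}{\Phi(\lambda w)}
\]
uniformly on the disc $|\lambda|<r$. By (N2) and (D3), the left-hand side is harmonic in $\lambda$ on this disc. Thus $h_t(\lambda)=\ip{t}{\Phi(\lambda w)}$ is harmonic for invertible $t$. Every element of $\cB$ is a sum of two invertible elements, so $h_t$ is harmonic for all $t\in\cB$.

We have $h_t(0)=0$ and $|h_t|\le R\|t\|_1$. Hence $h_t(\lambda)=\re\sum_{j\ge1}c_j\lambda^j$ with $|c_j|\le2R\|t\|_1r^{-j}$. It follows that $|h_t(\lambda)|\le C\|t\|_1|\lambda|$ for $|\lambda|\le r/2$. Now apply \eqref{dual}.
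\end{proof}

The next lemma is the main step. Its point is that the inverse of $s$ depends linearly on the inverse of $\Psi(s)$.

\begin{lemma}\label{lin}
There are bounded real-linear mappings $T:\cB\to\cA$ and $D:\cA\to\cB$ such that $D|_X=\Phi$ and
\[
T(\Psi(s)^{-1})=s^{-1},\qquad\ip{t}{Dx}=\ip{Tt}{x}
\]
for all $s\in Y_0$, $t\in\cB$ and $x\in\cA$.
\end{lemma}

\begin{proof}
Let $s\in Y_0$ and $w\in\cA$. Put $x=\varepsilon w$ in \eqref{key}. By Lemma \ref{lip}, $\|\Phi(\varepsilon w)\|=O(\varepsilon)$, so \eqref{first} yields
\[
\ip{s^{-1}}{w}=\lim_{\varepsilon\downarrow0}\ip{\Psi(s)^{-1}}{\varepsilon^{-1}\Phi(\varepsilon w)}.
\]
By Lemma \ref{lip} and \eqref{dual}, for all finite families $s_i\in Y_0$ and $c_i\in\mathbb R$,
\[
\Big\|\sum_ic_is_i^{-1}\Big\|_1\le C\Big\|\sum_ic_i\Psi(s_i)^{-1}\Big\|_1 .
\]
Thus $\Psi(s)^{-1}\mapsto s^{-1}$ is well defined and extends to a $\|\cdot\|_1$-bounded real-linear mapping $T$ on the real span $V$ of $G$. By (N3), $V$ is norm dense in $\cB$. Hence $T$ extends to a $\|\cdot\|_1$-bounded mapping $\cB\to L_1(\cA'',\tau)$.

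If $t\in\Omega$, then by (N2) and (N3) the element $Tt$ is a $\|\cdot\|_1$-limit of elements of norm at most $1/r$. So $Tt\in\cA''$ and $\|Tt\|\le1/r$. Since $\Omega$ is open and non-empty, $T$ is a norm bounded mapping of $\cB$ into $\cA''$. As $T(V)\subseteq\cA$, we get $T(\cB)\subseteq\cA$.

Now let $x\in X$ be arbitrary, let $t\in\GL(\cB)$, and choose $s_n,t_n$ as in \eqref{tn}. Then $s_n^{-1}=n^{-1}Tt_n$, and \eqref{key} becomes
\[
L\big(\one-n^{-1}t_n\Phi(x)\big)=L\big(\one-n^{-1}(Tt_n)x\big).
\]
Multiplying by $n$ and letting $n\to\infty$, we obtain from \eqref{first} that
\begin{equation}\label{adj}
\ip{t}{\Phi(x)}=\ip{Tt}{x}.
\end{equation}
By linearity, this holds for all $t\in\cB$. For $x\in\cA$, put $Dx=\varepsilon^{-1}\Phi(\varepsilon x)$, where $\varepsilon>0$ is small. By \eqref{adj}, $\ip{t}{Dx}=\ip{Tt}{x}$ for all $t$. Hence $Dx$ does not depend on $\varepsilon$, the mapping $D$ is real-linear, and $D|_X=\Phi$. It is bounded by Lemma \ref{lip}.
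\end{proof}

\begin{lemma}\label{jordan}
The element $a=D\one$ is invertible, $\Delta(a)=1$, and $J=a^{-1}D$ is a real Jordan isomorphism of $\cA$ onto $\cB$ with $\re\tau\circ J=\re\tau$.
\end{lemma}

\begin{proof}
For $t\in G$, $x\in\cA$ and small real $\varepsilon$, equality \eqref{key} reads
\[
L(\one-\varepsilon\,t\,Dx)=L(\one-\varepsilon(Tt)x).
\]
Comparing the coefficients of $\varepsilon^2$ in (D3), we find
\begin{equation}\label{quad}
\re\tau\big((t\,Dx)^2\big)=\re\tau\big(((Tt)x)^2\big).
\end{equation}
Both sides are continuous real quadratic forms in $t$. By (N3) they agree on $\Omega$, and hence on $\cB$. Polarization in $t$ gives
\[
\ip{t'}{(Dx)t(Dx)}=\ip{Tt'}{x(Tt)x},\quad t'\in\cB,
\]
and polarization in $x$ gives
\[
\ip{t(Dx)t}{Dx'}=\ip{(Tt)x(Tt)}{x'},\quad x'\in\cA.
\]
By Lemma \ref{lin}, these identities mean that, for all $x\in\cA$ and $t\in\cB$,
\begin{align}
D\big(x(Tt)x\big)&=(Dx)\,t\,(Dx),\label{I}\\
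T\big(t(Dx)t\big)&=(Tt)\,x\,(Tt).\label{II}
\end{align}

Fix $s_0\in Y_0$ and put $t_0=\Psi(s_0)^{-1}$. By (N1), large positive scalars $\lambda$ belong to $X$. So \eqref{two} gives
\begin{equation}\label{deta}
\Delta\big(a-\lambda^{-1}\Psi(s_0)\big)=\Delta(\one-\lambda^{-1}s_0)\longrightarrow1\quad(\lambda\to\infty).
\end{equation}
By (D2), $\Delta(a)\ge1$. Hence both supports of $a$ in $\cB''$ equal $\one$. Taking $x=\one$ in \eqref{I}, we get
\begin{equation}\label{ata}
D(Tt)=ata,\quad t\in\cB,
\end{equation}
which shows that $T$ is injective. By \eqref{II},
\[
T\big(t_0(Dx)t_0\big)=s_0^{-1}xs_0^{-1},\quad x\in\cA.
\]
Thus $T$ is surjective, hence bijective, and the same formula shows that $D$ is bijective. Now \eqref{ata} gives $a\cB a=\cB$, so $a$ is invertible. Then $\Delta$ is continuous at $a$, and $\Delta(a)=1$ by \eqref{deta}.

By \eqref{ata}, $D(T(a^{-1}))=a=D\one$, that is, $T(a^{-1})=\one$. Taking $t=a^{-1}$ in \eqref{I}, we obtain $D(x^2)=(Dx)a^{-1}(Dx)$, or $J(x^2)=J(x)^2$. Finally,
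\[
\re\tau(J(x))=\ip{a^{-1}}{Dx}=\ip{T(a^{-1})}{x}=\re\tau(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
It remains to show that $\Psi=D|_Y$. By Lemma \ref{jordan} and Proposition \ref{suff}, $D$ is a bijection which preserves $\Delta$. Let $s\in Y$ and $s'=D^{-1}\Psi(s)$. By \eqref{two}, $\Delta(x-s')=\Delta(x-s)$ for all $x\in X$. If $t\in\GL(\cA)$, then $nt^{-1}\in X$ for large $n$ by (N1). Hence
\[
L(\one-n^{-1}ts')=L(\one-n^{-1}ts).
\]
By \eqref{first}, $\ip{t}{s'}=\ip{t}{s}$. Since $t\in\GL(\cA)$ is arbitrary, $s'=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For necessity, apply Theorem \ref{pair} with $X=Y=\cA$ and $\Psi=\Phi$. Sufficiency and the last assertion follow from Proposition \ref{suff} and (D1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{factors}]
Let $J$ be as in \eqref{form}. By Herstein's theorem \cite{Her}, a Jordan homomorphism onto a prime ring of characteristic other than $2$ and $3$ is a homomorphism or an anti-homomorphism. So $J$ is multiplicative or anti-multiplicative. Then $J(i\one)$ is central and has square $-\one$. Hence $J(i\one)=\pm i\one$, and $J$ is linear or conjugate-linear.

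A linear algebra isomorphism between von Neumann algebras has the form $b^{-1}J_0(\cdot)b$, where $J_0$ is a $*$-isomorphism and $b$ is invertible \cite[Corollary 4.1.21]{Sak}. The other three cases reduce to this one by composing with the involution or passing to the opposite algebra. Thus $\Phi(x)=(ab^{-1})J_0(x)b+c$, as required.

Conversely, by uniqueness of the tracial state, each mapping $J$ allowed in the corollary preserves $\re\tau$. So Proposition \ref{suff} and (D1) give \eqref{iso}.
\end{proof}

\section{Proofs of Proposition \ref{linear} and Theorem \ref{CH}}

\subsection{Linear mappings}
Mathieu and Schulz \cite{MS} proved that a unital linear surjection of a unital complex Banach algebra onto a tracial $C^*$-algebra is a Jordan homomorphism, provided that it sends invertible elements to invertible elements.

\begin{proof}[Proof of Proposition \ref{linear}]
Let $x\in\cA$ be invertible and suppose that $y=\Phi(x)$ is not. Since $\Delta(y)>0$, the point $0$ is not isolated in $\sigma(|y|)$. Choose $\xi_n\in\sigma(|y|)$ with $0<\xi_{n+1}<\xi_n/4$. Choose continuous functions $0\le g_n\le1$ which are supported in $(\xi_n/2,2\xi_n)$ and equal $1$ near $\xi_n$. The series
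\[
h=\sum_n\xi_n^{-1/2}\,y\,g_n(|y|)
\]
converges in norm, so $h=\Phi(w)$ for some $w\in\cA$. The element $y-\xi_n^{1/2}h$ annihilates the spectral projection of $|y|$ for a neighbourhood of $\xi_n$. Hence $\Delta(\Phi(x-\xi_n^{1/2}w))=0$ for all $n$. This is impossible, because $x-\xi_n^{1/2}w$ is invertible for large $n$.

Thus $\Phi$ preserves invertibility, and $\Phi(\one)^{-1}\Phi$ is a Jordan homomorphism by \cite{MS}. The last assertion follows from Herstein's theorem and the algebraic simplicity of II$_1$-factors.
\end{proof}

\subsection{Prescribing the zeros of the determinant}
Let $\cN$ be a II$_1$-factor acting on a Hilbert space $H$. We say that $x,y\in\cN$ are \emph{linked} if $\Delta(x-y)=0$. In this case $x-y$ is not invertible, so
\begin{equation}\label{link}
m(x)\le\|y\|\quad\text{and}\quad m(y)\le\|x\|.
\end{equation}
Fix real numbers $\alpha<\beta$ with $\beta>0$, and put
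\[
W=\{y\in\cN:\sigma(|y|)\subset(\alpha,\beta)\},\qquad K=\{y\in\cN:\sigma(|y|)\subset[\alpha,\beta]\}.
\]
The set $W$ is norm open and $K$ is $\|\cdot\|_2$-complete. For $y\in K$, let
\[
\Lambda(y)=\Delta\big((\beta-|y|)(|y|-\alpha)\big).
\]
As in (D2), $\Lambda$ is $\|\cdot\|_2$-upper semicontinuous on $K$. It is uniformly $\|\cdot\|_2$-continuous on $\{y:\sigma(|y|)\subset I\}$ for each compact interval $I\subset(\alpha,\beta)$. Positivity of $\Lambda$ makes the inequalities \eqref{link} strict in the following sense.

\begin{lemma}\label{thin}
Let $y\in K$ and $\Lambda(y)>0$. Then every $z\in\cN$ linked to $y$ satisfies $m(z)<\beta$ and $\|z\|>\alpha$.
\end{lemma}

\begin{proof}
We first check that, for a contraction $w$,
\begin{equation}\label{OT}
\Delta(\one-w)\ge\tfrac12\Delta(\one-w^*w).
\end{equation}
Let $h=\re(\one-w)+\varepsilon$ with $\varepsilon>0$. Since $(\one-w)^*(\one-w)\ge0$, we have $h\ge\frac12(\one-w^*w)+\varepsilon$. Write $\one-w+\varepsilon=h^{1/2}(\one+ig)h^{1/2}$ with $g=g^*$. As $m(\one+ig)\ge1$, we get
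\[
\Delta(\one-w+\varepsilon)\ge\Delta(h)\ge\tfrac12\Delta(\one-w^*w).
\]
Now \eqref{OT} follows from (D2).

Suppose that $m(z)\ge\beta$. Then $w=z^{-1}y$ satisfies $w^*w\le\beta^{-2}|y|^2$, and therefore
\[
\Delta(z-y)\ge\tfrac12\Delta(z)\Delta(\one-\beta^{-2}|y|^2)>0.
\]
Suppose that $\|z\|\le\alpha$. If $\alpha=0$, then $z=0$, and $\Delta(y)>0$ because $\Lambda(y)>0$. If $\alpha>0$, then $y$ is invertible and $w=(y^{-1}z)^*$ satisfies $w^*w\le\alpha^2|y|^{-2}$. Hence
\[
\Delta(y-z)\ge\tfrac12\Delta(y)\Delta(\one-\alpha^2|y|^{-2})>0.
\]
In all these cases $z$ is not linked to $y$.
\end{proof}

Next we create one link, at an arbitrarily small cost to finitely many other determinants.

\begin{lemma}\label{step}
Let $y\in W$ and let $t\in\cN$ satisfy $m(t)<\beta$ and $\|t\|>\alpha$. Let $t_1,\dots,t_k\in\cN\setminus\{t\}$ be such that all $y-t_j$ are invertible. For every $\varepsilon>0$ there is $y'\in W$, linked to $t$, such that all $y'-t_j$ are invertible and
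\[
\|y'-y\|_2<\varepsilon,\qquad\Lambda(y')>\Lambda(y)-\varepsilon,\qquad\Delta(y'-t_j)>\Delta(y-t_j)-\varepsilon .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. There are a non-zero projection $q_0\in\cN$, numbers $\alpha<\alpha'\le\beta'<\beta$ and $c>0$ such that, for all unit vectors $\xi\in q_0H$,}
\begin{equation}\label{q0}
\alpha'\le\|t\xi\|\le\beta',\qquad\|(t-t_j)\xi\|\ge c\quad(1\le j\le k).
\end{equation}

We begin with the first condition. If $\sigma(|t|)$ meets $(\alpha,\beta)$, a spectral projection of $|t|$ will do. Otherwise, $0\le m(t)\le\alpha<\beta\le\|t\|$. Choose $\theta$ such that
\[
\nu=m(t)^2\cos^2\theta+\|t\|^2\sin^2\theta\in(\alpha^2,\beta^2).
\]
Let $f_1,f_2$ be the spectral projections of $t^*t$ for disjoint $\delta$-neighbourhoods of $m(t)^2$ and $\|t\|^2$. Take a non-zero partial isometry $v$ with $v^*v\le f_1$ and $vv^*\le f_2$, and put $w=(\cos\theta)v^*v+(\sin\theta)v$. Then $w^*w=v^*v$ and $\|w^*t^*tw-\nu v^*v\|\le\delta$. For small $\delta$, the projection $q_0=ww^*$ satisfies the first condition.

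We now impose the remaining conditions one at a time. Conditions of the form \eqref{q0} pass to subprojections. With slightly worse constants, they also pass to $uq_0u^*$ for unitaries $u$ close to $\one$. Since $\cN$ is a factor and $t\ne t_j$, we have $(t-t_j)\cN q_0\ne0$. The unitaries in any neighbourhood of $\one$ span a dense subspace of $\cN$. So, after replacing $q_0$ by some $uq_0u^*$, we may assume that $(t-t_j)q_0\ne0$. We then replace $q_0$ by a non-zero spectral projection $e_{(c,\infty)}(|(t-t_j)q_0|)$ with $c>0$. After $k$ such replacements, \eqref{q0} holds.

\emph{Step 2. Making $y$ agree with $t$ on a small subspace.}
Fix $\gamma\in(\alpha,\beta)$ with $\gamma>0$. For a projection $0\ne q\le q_0$, put
\[
e=\one-\big(q\vee l(y^*tq)\big),\qquad f=\one-q-e.
\]
Then $\tau(\one-e)\le2\tau(q)$, and the ranges of $tq$ and $ye$ are orthogonal. Since $\tau(l(tq))+\tau(l(ye))\le1-\tau(f)$, there is a partial isometry $v$ with $v^*v=f$ whose range is orthogonal to both of them. Set
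\[
y_q=tq+ye+\gamma v.
\]
Then $y_q^*y_q=qt^*tq+ey^*ye+\gamma^2f$. Hence $\sigma(|y_q|)$ and $\sigma(|y|)$ lie in a compact interval $I\subset(\alpha,\beta)$ independent of $q$. Moreover,
\begin{equation}\label{yq}
y_qq=tq,\qquad\|y_q-y\|_2\le2\beta\sqrt{2\tau(q)}.
\end{equation}

\emph{Step 3. For each $\eta>0$ there is $\kappa>0$, independent of $q$, and there are $d_q\in\cN$ such that}
\begin{equation}\label{dq}
d_qq=0,\qquad\|d_q\|\le\eta,\qquad m(y_q+d_q-t_j)\ge\kappa\quad(1\le j\le k).
\end{equation}

Let $C=\beta+\eta+\max_j\|t_j\|$. Suppose that $b\in\cN$, $\|b\|\le C$ and $|bq|\ge cq$. Then $p=l(bq)$ is equivalent to $q$. Since $\cN$ is finite, we can write
\[
(\one-p)b(\one-q)=u\,|(\one-p)b(\one-q)|,\qquad u^*u=\one-q,\quad uu^*=\one-p.
\]
For $\delta>0$, the operator $b+\delta u$ is triangular with respect to the decompositions $q+(\one-q)$ of its domain and $p+(\one-p)$ of its range. Its diagonal entries have inverses of norm at most $1/c$ and $1/\delta$. Therefore
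\[
m(b+\delta u)\ge\kappa(\delta):=\Big(\frac1c+\frac1\delta+\frac{C}{c\delta}\Big)^{-1}.
\]
Choose $\delta_1,\dots,\delta_k>0$, independently of $q$, such that $\sum_i\delta_i\le\eta$ and $\sum_{i>j}\delta_i\le\kappa(\delta_j)/2$ for each $j$. Apply the preceding construction successively to
\[
b_j=y_q+\sum_{i<j}\delta_iu_i-t_j,\quad j=1,\dots,k,
\]
with $\delta=\delta_j$, and let $u_j$ be the resulting partial isometry. This is possible by \eqref{q0}, because $b_jq=(t-t_j)q$. Then $d_q=\sum_j\delta_ju_j$ satisfies \eqref{dq} with $\kappa=\min_j\kappa(\delta_j)/2$.

\emph{Step 4. Choice of the parameters.}
Choose $0<\eta<\min\{\varepsilon/2,\ \min_jm(y-t_j)/2\}$ so small that the closed $\eta$-neighbourhood $I'$ of $I$ lies in $(\alpha,\beta)$ and
\[
\Lambda(y+d)>\Lambda(y)-\varepsilon/2,\qquad\Delta(y+d-t_j)>\Delta(y-t_j)-\varepsilon/2
\]
whenever $\|d\|\le\eta$. Put $y'=y_q+d_q$. Then $y'\in W$ and $y'q=tq$, so $y'$ is linked to $t$.

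The spectra of $|y'|$ and $|y+d_q|$ lie in $I'$. The numbers $m(y'-t_j)$ and $m(y+d_q-t_j)$ have a positive lower bound independent of $q$. By \eqref{yq}, $\|y'-(y+d_q)\|_2\to0$ as $\tau(q)\to0$. The uniform continuity of $\Lambda$ and of $\Delta$ now gives the required inequalities when $\tau(q)$ is small enough.
\end{proof}

\begin{lemma}\label{extension}
Let $F_0,F_1\subset\cN$ be disjoint non-empty countable sets. Suppose that $m(t)<\beta$ and $\|t\|>\alpha$ for all $t\in F_0$. Then there is $y\in K$ with $\Lambda(y)>0$ which is linked to every element of $F_0$ and to no element of $F_1$.
\end{lemma}

\begin{proof}
Write $F_1=\{t_1,t_2,\dots\}$, allowing repetitions. Write $F_0=\{s_1,s_2,\dots\}$ so that each element occurs infinitely often. Take any $y_0\in W$ and put $c_0=\Lambda(y_0)/2$ and $\delta_0=1$. We construct $y_n\in W$ and $c_n,\delta_n>0$ for $n\ge1$ such that:
\begin{itemize}
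\item[(a)] $\Lambda(y_n)>c_0$ and, for $1\le j\le n$, the element $y_n-t_j$ is invertible and $\Delta(y_n-t_j)>c_j$;
\item[(b)] $\|y_n-y_{n-1}\|_2\le\delta_{n-1}/2$ and $\delta_n\le\delta_{n-1}/2$;
\item[(c)] $\Delta(z-s_n)<1/n$ for all $z\in K$ with $\|z-y_n\|_2\le\delta_n$.
\end{itemize}
Suppose that $y_{n-1}$ is given. The conditions (a) for the index $n-1$ are norm open, and $\GL(\cN)$ is norm dense. So there is $\tilde y\in W$ which satisfies these conditions, with $\|\tilde y-y_{n-1}\|<\delta_{n-1}/4$ and $\tilde y-t_n$ invertible. Put $c_n=\Delta(\tilde y-t_n)/2$. Lemma \ref{step}, applied to $\tilde y$, $t=s_n$ and $t_1,\dots,t_n$, gives $y_n$ which is linked to $s_n$ and satisfies (a) and the first part of (b). By (D2), the remaining conditions hold for small $\delta_n$.

By (b), the sequence $(y_n)$ converges in $\|\cdot\|_2$ to some $y\in K$, and $\|y-y_n\|_2\le\delta_n$. By (c), $y$ is linked to every element of $F_0$. By (a) and upper semicontinuity, $\Lambda(y)\ge c_0$ and $\Delta(y-t_j)\ge c_j$ for all $j$.
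\end{proof}

\begin{proof}[Proof of Theorem \ref{CH}]
Call a pair $(x,y)\in\cM\times\cN$ \emph{balanced} if
\begin{itemize}
\item[(B1)] every $x'\in\cM$ linked to $x$ satisfies $m(x')<\|y\|+1$ and $\|x'\|>m(y)-1$;
\item[(B2)] every $y'\in\cN$ linked to $y$ satisfies $m(y')<\|x\|+1$ and $\|y'\|>m(x)-1$.
\end{itemize}
Call a bijection $\phi:S\to F$ between non-empty countable sets $S\subset\cM$ and $F\subset\cN$ \emph{admissible} if it preserves linkage in both directions and all pairs $(s,\phi(s))$ are balanced. This notion is symmetric in $\cM$ and $\cN$.

We claim that an admissible $\phi$ has an admissible extension to $S\cup\{x\}$ for every $x\in\cM\setminus S$. Put $\alpha=m(x)-1$ and $\beta=\|x\|+1$. If $s\in S$ is linked to $x$, then (B1) for the pair $(s,\phi(s))$ gives $m(\phi(s))<\beta$ and $\|\phi(s)\|>\alpha$. Choose scalars $\lambda,\mu\notin F$ with $|\lambda|=m(x)+\frac12$ and $|\mu|=\|x\|+\frac12$, and set
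\[
F_0=\{\phi(s):s\in S\text{ is linked to }x\}\cup\{\lambda,\mu\}.
\]
Each $t\in F$ is linked to uncountably many elements, for instance to $t+\zeta p$, where $\zeta\in\bC$ and $p$ is a non-trivial projection. Choose one of them, $t'$, outside $F_0$, and set
\[
F_1=(F\setminus F_0)\cup\{t':t\in F\}.
\]
Let $y$ be given by Lemma \ref{extension}.

For $s\in S$, the element $y$ is linked to $\phi(s)$ if and only if $x$ is linked to $s$. Also $y\notin F$, because each $t\in F$ is linked to $t'$ and $y$ is not. Lemma \ref{thin} gives (B2) for $(x,y)$. Since $y$ is linked to $\lambda$ and $\mu$, \eqref{link} gives $m(y)\le m(x)+\frac12$ and $\|y\|\ge\|x\|+\frac12$. Together with \eqref{link}, this gives (B1). Thus $x\mapsto y$ is the required extension. By symmetry, any element of $\cN$ can also be added to the range of $\phi$.

By \eqref{link}, the mapping of scalars
\[
0\mapsto0,\qquad\tfrac1{10}\mapsto\tfrac1{10},\qquad\tfrac2{10}\mapsto\tfrac3{10}
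\]
is admissible. Both factors have cardinality $2^{\aleph_0}=\aleph_1$, so we may write $\cM=\{x_\iota:\iota<\omega_1\}$ and $\cN=\{y_\iota:\iota<\omega_1\}$. Starting from the mapping above, we construct an increasing chain of admissible mappings by transfinite recursion. At stage $\iota$ we take the union of the preceding mappings, which is countable and admissible, and extend it so that its domain contains $x_\iota$ and its range contains $y_\iota$. The union of the chain is a bijection $\Phi:\cM\to\cN$ which preserves linkage in both directions. It is not additive, because $\Phi(\frac2{10})\ne2\Phi(\frac1{10})$.
\end{proof}

\section{Remarks and examples}

Theorem \ref{pair} also gives an infinite-dimensional counterpart of the results of \cite{DS02,TW03,Cos}.

\begin{corollary}\label{lambda}
Let $\Phi:\cA\to\cB$ be a mapping with norm dense range between tracial $C^*$-algebras. Suppose that, for one non-zero $\lambda\in\bC$,
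\[
\Delta(\Phi(x)+\lambda\Phi(y))=\Delta(x+\lambda y),\quad x,y\in\cA.
\]
Then $\Phi$ has the form \eqref{form}. If $\lambda\ne-1$, then $c=0$. If $\lambda\notin\mathbb R$, then $J$ is complex-linear.
\end{corollary}

\begin{proof}
Apply Theorem \ref{pair} with $\Psi(s)=-\lambda\Phi(-s/\lambda)$. It shows that $\Phi$ has the form \eqref{form} and that $\Phi=\Psi$. The latter equality means that $c=-\lambda c$ and $J(\lambda x)=\lambda J(x)$ for all $x$.
\end{proof}

The next example shows that the density assumption cannot be replaced by an algebraic one. It is built on a well-known irreducible space of nilpotent matrices (see \cite{MOR}).

\begin{example}\label{nonsurj}
Let $\cM$ be a II$_1$-factor with a unital system of $3\times3$ matrix units $(v_{ij})$, and let $\cN=\cM\otimes\mathbb M_3$. In $\mathbb M_3$, put $E=e_{12}+e_{23}$ and $F=e_{21}-e_{32}$. Define a bounded unital linear mapping $\Phi:\cM\to\cN$ by
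\[
\Phi(x)=x\otimes\one+\one\otimes\big(\tau(v_{12}x)E+\tau(v_{21}x)F\big).
\]
Every linear combination of $E$ and $F$ is nilpotent. So $\Phi(x)$ is unitarily equivalent to an upper triangular operator matrix with diagonal $(x,x,x)$. By the formula for determinants of triangular operators \cite{Br,HS07}, $\Delta(\Phi(x))=\Delta(x)$.

We have $\Phi(x)=x\otimes\one$ for $x\in v_{ii}\cM v_{jj}$ unless $\{i,j\}=\{1,2\}$, and these corners generate $\cM$. Hence the algebra generated by $\Phi(\cM)$ contains $\cM\otimes\one$, and then also $\one\otimes E$ and $\one\otimes F$. Since $EF=e_{11}-e_{22}$ has distinct eigenvalues, $E$ and $F$ generate $\mathbb M_3$ as a unital algebra. Thus $\Phi(\cM)$ generates $\cN$ as an algebra. Nevertheless, $\Phi$ is not a Jordan homomorphism: $v_{21}^2=0$, whereas
\[
\Phi(v_{21})^2=\tfrac23\,v_{21}\otimes E+\tfrac19\,\one\otimes E^2\ne0 .
\]
\end{example}

\begin{remark}
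By Corollary \ref{factors}, the set $\cM$ together with the function $(x,y)\mapsto\Delta(x-y)$ determines a II$_1$-factor up to a $*$-isomorphism or a $*$-anti-isomorphism. By Theorem \ref{CH}, under the continuum hypothesis the zero set of this function does not even distinguish the hyperfinite II$_1$-factor from a free group factor. We do not know whether Theorem \ref{CH} can be proved without an additional set-theoretic axiom. No other result of this paper uses one.
\end{remark}

\end{document}
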